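# Commuting differential operators with rational coefficients for all hyperelliptic curves of genus at most 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every hyperelliptic curve of genus at most 6 is the spectral curve of commuting ordinary differential operators with rational coefficients. Operators of rank 2 suffice for every such curve of genus at most 3 and for a generic one of genus 4. These results come from two families of commuting operators, defined in every genus, whose spectral curves are given by a determinant formula.

## Introduction

Two commuting ordinary differential operators $L$ and $M$ of positive order satisfy a polynomial relation [1]. The curve defined by this relation is their *spectral curve*. The dimension of the space of common eigenfunctions at its generic point is the *rank*. We consider curves
$$w^2=F(z),\qquad F(z)=z^{2g+1}+\beta_{2g}z^{2g}+\dots+\beta_0, \tag{1}$$
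and ask when $L$ and $M$ can be chosen in $\mathbb C(x)[\partial_x]$.

Krichever [2] classified commuting operators by spectral data, but the classification does not show when the coefficients are rational. Dixmier [3] found the first examples with polynomial coefficients and $g=1$. Mironov [4] found such examples of rank 2 in every genus, and Mokhov [5] in every genus and every rank greater than 1. The curves in these families depend on few parameters.

Mironov and Zheglov [6] showed that every curve (1) of genus 1 has infinitely many inequivalent realizations with polynomial coefficients. Davletshina and Mironov [7] proved this for a generic curve of genus 2. Oganesyan [8] realized every curve of genus 2 by operators of rank 2 with rational coefficients. For $g=3$ he could prescribe $\beta_6,\dots,\beta_2$, but not $\beta_1$ and $\beta_0$. We know of no earlier published result covering all curves (1), or a generic one, for any $g\ge3$.

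To state our results, fix $g$ and an auxiliary variable $\tau$. Put $\partial=d/d\tau$ and
$$e=\partial,\qquad h=\tau\partial,\qquad f=\partial^{-1}(g-h)(g+1+h).$$
Let $\mathcal V$ be the space with basis $t_j$, $j\in\mathbb Z$, on which $\partial t_j=t_{j-1}$ and $\tau t_j=(j+1)t_{j+1}$. Then
$$et_j=t_{j-1},\qquad ht_j=jt_j,\qquad ft_j=(g-j)(g+1+j)t_{j+1}.$$
So $e,h,f$ act on the $(2g+1)$-dimensional space $V=\mathcal V_{\le g}/\mathcal V_{\le-g-1}$, where $\mathcal V_{\le k}$ is spanned by the $t_j$ with $j\le k$. For a polynomial $\Lambda$ in $e,h,f$, put
$$\chi_\Lambda(z)=\det\big(z-\Lambda|_V\big).$$

Let $\mathcal L$ be the 15-dimensional space spanned by
$$X_{d,m}=(2h+d)^me^d,\qquad Y_{d,m}=f^d(2h+d)^m,\qquad d,m\ge0,\quad d+m\in\{0,2,4\}.$$
These operators have order $d+m$, with leading coefficients $(2\tau)^m$ and $(-\tau^2)^d(2\tau)^m$ respectively. The coefficient of $\partial^4$ in $\Lambda\in\mathcal L$ is therefore an arbitrary polynomial $S_\Lambda(\tau)$ of degree at most 8.

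**Theorem 1.** *Let $\Lambda\in ce^6+\mathcal L$ with $c\ne0$, and let $\chi_\Lambda=FG^2$ with monic polynomials $F,G$. Then there are commuting operators $L,M\in\mathbb C(x)[\partial_x]$ such that $z\mapsto L$, $w\mapsto M$ defines an isomorphism $\mathbb C[z,w]/(w^2-F)\cong\mathbb C[L,M]$.*

**Theorem 2.** *Let $\Lambda\in\mathcal L$ have $S_\Lambda=P^2Q\neq0$, where $P,Q$ are polynomials and $\deg Q\le2$. Let $\chi_\Lambda=FG^2$ with monic $F,G$. Then $w^2=F(z)$ is the spectral curve of commuting operators of rank 2 with rational coefficients, of orders $4$ and $2\deg F$.*

**Theorem 3.**

*1) Every curve (1) with $g\le6$ is the spectral curve of commuting operators of positive order with rational coefficients.*

*2) Every curve (1) with $g\le 3$ is the spectral curve of commuting operators of rank 2 with rational coefficients, of orders $4$ and $4g+2$.*

*3) The conclusion of part 2 holds for $g=4$ when $(\beta_8,\dots,\beta_0)$ lies in a nonempty Zariski open set.*

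As in [7], and unlike in [8], the leading coefficients of $L$ and $M$ need not be constant. We do not compute the rank in Theorem 1, and the case of an arbitrary curve of genus $g\ge7$ remains open.

Several ideas come from earlier work. Mironov [4] obtains the spectral curve as the quadratic first integral of a polynomial solution of a fifth order equation. Oganesyan solves that equation by a recursion on monomials. With $\tau=x^2$, the recursion in the proof of Theorem 2 of [8] is given, up to integration constants, by
$$2A_4Y_{1,1}+B_0-A_2X_{0,2}-2A_0X_{1,1}-X_{2,2}+(1-4A_{-2})X_{2,0}\in\mathcal L .$$
For quadratic $\Lambda$, the polynomial $\chi_\Lambda$ is a Lamé spectral polynomial, an observation going back to Kramers and Ittmann (see [9]). Recovering operators from a module of rank one follows Drinfeld and Mumford [10], and Mokhov [5] used the Fourier transform to produce examples. Our additional step is to pass to a half-spin representation, which also works for equations of order seven.

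## Polynomial solutions and spinors

Let $\Lambda$ be as in Theorem 1 or Theorem 2, and let $2n$ be its order, so $n=3$ or $n=2$. Write $*$ for the formal adjoint. The anti-automorphism $a\mapsto\partial^{-1}a^*\partial$ changes the signs of $e,h,f$. It fixes $e^6$, $X_{d,m}$ and $Y_{d,m}$, because $eh=(h+1)e$, $hf=f(h+1)$ and $d+m$ is even. Hence $T=\partial\Lambda$ is skew-adjoint.

The operator $T$ is a finite sum of terms $\tau^i\partial^j$ with $j\in\mathbb Z$. Its part of negative order is uniquely of the form $\sum c_{ij}\tau^i\partial^{-1}\tau^j$, and skew-adjointness gives $c_{ij}=c_{ji}$. Diagonalizing this matrix, we obtain
$$T-z\partial=D+\sum_{a=1}^{\rho}q_a\partial^{-1}q_a .$$
Here $D$ is a skew-adjoint differential operator of order $2n+1$, and $q_1,\dots,q_\rho$ are linearly independent polynomials in $\tau$. Consider the system
$$D\psi+\sum_a q_ay_a=0,\qquad y_a'=q_a\psi. \tag{2}$$
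If $\rho$ is even, we add an unknown $y_0$ with $q_0=0$. The number of unknowns $y_a$ is then odd, say $2r-1$.

Let $B(\psi)$ be the Lagrange concomitant of $D$, the quadratic form in $\psi,\dots,\psi^{(2n)}$ with $B(\psi)'=2\psi D\psi$. Then
$$I=B(\psi)+\sum_a y_a^2$$
is a first integral of (2).

**Lemma 1.** *System (2) has a $2r$-dimensional $\mathbb C(z)$-space $Z$ of solutions with entries in $\mathbb C(z)[\tau]$, on which $I$ is nondegenerate and has determinant $\chi_\Lambda(z)$ modulo squares.*

*Proof.* Extend scalars to $\mathbb C(z)$. Identify $t_j$ with $\tau^j/j!$ for $j\ge0$. Write $u=u_++u_-$, where $u_+$ is a polynomial and $u_-\in\mathcal V_{\le-1}$. The map $u\mapsto u_+$ commutes with differential operators.

The skew form $\langle t_i,t_j\rangle=(-1)^i\delta_{i+j,-1}$ satisfies $\langle au,v\rangle=\langle u,a^*v\rangle$. Let $D_1$ be a differential operator and $\psi_1,\psi_2$ polynomials. Then $\langle\psi_1,D_1\psi_2\rangle$, with $D_1$ acting in $\mathcal V$, is the value at $\tau=0$ of the bilinear concomitant of $D_1$. Indeed, this holds for $\tau$ and $\partial$, and both sides obey the same rule for products of operators. Since $\mathcal V_{\le-1}$ is isotropic and stable under $D$, it follows that
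$$\langle u,Du\rangle=B(u_+)|_{\tau=0}+2\langle u_-,(Du)_+\rangle. \tag{3}$$

For a polynomial $q$, put $Y=\partial^{-1}qu$, $y=Y_+$ and $J=\langle u,qY\rangle$. Splitting $u$ and $Y$ gives
$$J=\langle u_-,qy\rangle-\langle Y_-,qu_+\rangle .$$
Formula (3) for the operator $\partial$ gives
$$J=-\langle Y,\partial Y\rangle=-y(0)^2-2\langle Y_-,qu_+\rangle .$$
Therefore $J=y(0)^2+2\langle u_-,qy\rangle$.

Now put $\psi=u_+$ and $y_a=(\partial^{-1}q_au)_+$. The symmetric form $b(u,v)=\langle u,(T-z\partial)v\rangle$ satisfies
$$b(u,u)=I(\psi,y)|_{\tau=0}+2\Big\langle u_-,\,D\psi+\sum_a q_ay_a\Big\rangle. \tag{4}$$

We have $b(u,v)=\langle u,\partial(\Lambda-z)v\rangle$, and $\langle u,\partial v\rangle$ pairs $t_j$ with $t_{-j}$. So $b$ descends to $V$, where its determinant is $\pm\chi_\Lambda$.

For $u\in\mathcal V_{\le-1}$ we have $\psi=0$ and $y_a=\langle q_a,u\rangle$, so (4) gives $b(u,u)=-\sum\langle q_a,u\rangle^2$. Thus the restriction of $b$ to the $g$-dimensional image $V_-$ of $\mathcal V_{\le-1}$ has rank $\rho$ and is independent of $z$. Embedding its radical in a hyperbolic subspace, we get an orthogonal decomposition
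$$V=V_1\perp V_2\perp Z_0,\qquad V_-\subset V_1\oplus V_2 .$$
Here $V_1$ has dimension $\rho$ and constant determinant, and $V_2$ is hyperbolic of dimension $2(g-\rho)$. Hence $Z_0$ has dimension $\rho+1$ and determinant $\chi_\Lambda$ modulo squares.

Lift $Z_0$ linearly to $\mathcal V_{\le g}$. Each $u\in Z_0$ is $b$-orthogonal to $\mathcal V_{\le-1}$, so $((T-z\partial)u)_+=0$. This says that $(\psi,y)$ solves (2). By (4), the map $u\mapsto(\psi,y)$ is an isometry, and hence injective. For even $\rho$ we add the solution with $y_0=1$ and all other entries zero. ∎

Put $A=\mathbb C[z,w]/(w^2-F)$. This is a domain, since $\deg F$ is odd. Let $K$ be its field of fractions. By Tsen's theorem, every quadratic form of dimension at least 3 over $K$ is isotropic. The determinant of $Z$ is a square in $K$, so $Z\otimes K$ is hyperbolic. Choose a hyperbolic basis $\nu_1,\dots,\nu_r,\nu_1^*,\dots,\nu_r^*$. After rescaling, the $\nu_i$ have entries in $A[\tau]$.

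Put $R=\mathbb C[\tau]$ if $n=3$, and $R=\mathbb C(\tau,\sqrt{S_\Lambda})$ if $n=2$. In both cases the leading coefficient of $D$ is the square of a unit of $R$. In the coordinates $(\psi,\dots,\psi^{(2n)},y)$, system (2) reads $\nabla v=0$ for a connection $\nabla$ on $E=R[z]^{2n+2r}$ that preserves $I$.

The entries $B_{ij}$, $0\le i,j\le 2n$, of the Gram matrix of $B$ vanish for $i+j>2n$. For $i+j=2n$ they equal the leading coefficient of $D$ up to sign. So $B$ is the sum of $n$ hyperbolic planes and a square, and $I$ is hyperbolic over $R[z]$.

Let $\Sigma$ be the spinor module of $E$ (see [11]), with scalars extended to $R\otimes A$. In a hyperbolic basis the matrix of $\nabla$ lies in the orthogonal Lie algebra. Its spin representation defines a connection on $\Sigma$ that has traceless matrix, preserves parity, and satisfies $\nabla(vs)=(\nabla v)s+v\nabla s$. Since $\nabla\nu_i=0$, the even and odd parts of
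$$\nu_1\cdots\nu_r\Sigma \tag{5}$$
are finitely generated $R\otimes A$-modules stable under $\nabla$. The operators $L$ and $M$ will come from the action of $z$ and $w$ on one of them.

## Proof of Theorem 1

**1) Formal solutions.** Put $z=c\lambda^6$, $k=\lambda^3$ and
$$\mathcal O=\mathbb C[\tau]((\lambda^{-1})),\qquad \mathcal O_0=\mathbb C[\tau]((k^{-1})).$$
Expansion at infinity embeds $K$ in $\mathbb C((k^{-1}))$. All degrees below are degrees in $\lambda$.

Since $\Lambda=c\partial^6+(\text{order}\le4)$, the usual dressing recursion gives a solution
$$\psi=e^{\lambda\tau}(1+\xi_1\lambda^{-1}+\cdots),\qquad \xi_j\in\mathbb C[\tau],$$
of $\Lambda\psi=z\psi$. With $y_a=\partial^{-1}q_a\psi$, this gives a solution $e^{\lambda\tau}\varepsilon(\lambda)$ of (2), where $\varepsilon\in E\otimes\mathcal O$. For $\zeta^6=1$ put $\varepsilon_\zeta=\varepsilon(\zeta\lambda)$. Then $\nabla\varepsilon_\zeta=-\zeta\lambda\varepsilon_\zeta$.

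The product $p=I(\varepsilon_\zeta,\varepsilon_{\zeta'})$ satisfies $p'=-(\zeta+\zeta')\lambda p$. Comparing degrees shows that $p=0$ unless $\zeta'=-\zeta$. In that case $p$ is independent of $\tau$ and has leading term $7c\lambda^6-z=6z$, so it is a unit. The same comparison shows that $\varepsilon_\zeta\perp Z$. The Gram determinant of the vectors $\nu_i,\nu_i^*,\varepsilon_\zeta$ is thus a unit, and they form a basis of $E\otimes\mathcal O$.

**2) The half-spin module at infinity.** Let $\eta$ be a primitive cube root of unity. The vectors $\nu_i,\varepsilon_{-1},\varepsilon_{-\eta},\varepsilon_{-\eta^2}$ span a maximal isotropic summand. It is stable under $\nabla$ and under $\lambda\mapsto\eta\lambda$. The spinors that it annihilates therefore form a $\nabla$-stable summand of rank one, defined over $\mathcal O_0$. As $\mathcal O_0$ is factorial, this summand has a generator $s$, which is even or odd. Write $\nabla s=\mu s$.

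The products of distinct vectors among $\nu_i^*,\varepsilon_1,\varepsilon_\eta,\varepsilon_{\eta^2}$, applied to $s$, form a basis of $\Sigma\otimes\mathcal O$. Since $1+\eta+\eta^2=0$, the trace of $\nabla$ in this basis is $\mu\operatorname{rk}\Sigma$. In the original basis the trace is zero, so $\mu\operatorname{rk}\Sigma$ is the logarithmic derivative of a unit of $\mathcal O$. Hence $\deg\mu<0$. Multiplying $s$ by $\exp(-\int\mu\,d\tau)\in\mathcal O_0$, we may assume that $\nabla s=0$.

Let $\mathcal M$ be the part of (5) with the parity of $s$. Then $\mathcal O\mathcal M$ has the basis
$$s,\qquad s_j=\varepsilon_{\eta^{j+1}}\varepsilon_{\eta^{j+2}}s\quad(j=0,1,2),$$
where $\nabla s_j=\eta^j\lambda s_j$. The substitution $\lambda\mapsto\eta\lambda$ fixes $s$ and permutes the $s_j$ cyclically. So $\mathcal O_0\mathcal M$ consists of the sums $as+\sum_jb(\tau,\eta^j\lambda)s_j$ with $a\in\mathcal O_0$ and $b\in\mathcal O$. In these coordinates
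$$\mathcal O_0\mathcal M=\mathcal O_0\oplus\mathcal O,\qquad \nabla(a,b)=(a',\,b'+\lambda b). \tag{6}$$

**3) Finite generation.** Put $\deg(a,b)=\max(\deg a,\deg b)$. This differs by a bounded amount from the largest degree of the coordinates in the original basis of $\Sigma$. The elements of $A$ of bounded degree form a finite-dimensional space. Hence each $\mathcal M_{\le j}=\{m\in\mathcal M:\deg m\le j\}$ is finitely generated over $\mathbb C[\tau]$.

The ring $A$ contains elements of every sufficiently large degree in $k$. So every element of $\mathcal O_0$ differs from an element of $A[\tau]$ by a series of uniformly bounded degree. Apply this to the coefficients of a finite set of generators of $\mathcal M$. We obtain $N$ such that every element of $\mathcal O_0\mathcal M$ differs from an element of $\mathcal M$ by something of degree at most $N$. In particular, $\mathcal M$ contains an element
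$$m_0=(0,\lambda^{N+1})+(\text{degree}\le N).$$

The operators $\tau$ and $\nabla$ make $\mathcal M$ a module over the Weyl algebra $\mathcal D$, and they commute with $A$. By (6),
$$\mathcal M^0=\{(a,b)\in\mathcal M:\deg a\le N\}$$
is a $\mathcal D$-submodule. Every element of $\mathcal M/\mathcal M^0$ is killed by a power of $\nabla$, because the coefficients of $a$ are polynomials in $\tau$.

The second component of $\nabla^jm_0$ has leading term $\lambda^{N+1+j}$. So $\mathcal Dm_0$ is free, and subtracting leading terms gives
$$\mathcal M^0=\mathcal Dm_0\oplus\mathcal M_{\le N}$$
as $\mathbb C[\tau]$-modules. A $\mathcal D$-module that is finitely generated over $\mathbb C[\tau]$ is torsion. Thus $\mathcal M^0$ is a finitely generated $\mathcal D$-module of rank one.

**4) The operators.** Let $\mathcal B$ be the Ore localization of $\mathcal D$ at the nonzero polynomials in $\nabla$. The Fourier transform $\nabla\mapsto x$, $\tau\mapsto-\partial_x$ identifies $\mathcal B$ with $\mathbb C(x)[\partial_x]$, which is a left and right principal ideal domain.

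By step 3, $\mathcal B\otimes_{\mathcal D}\mathcal M=\mathcal B\otimes_{\mathcal D}\mathcal M^0$ is finitely generated of rank one. Its quotient by torsion is therefore free of rank one. The commutative ring $A$ acts on this quotient by $\mathcal B$-endomorphisms, which gives a homomorphism $A\to\mathcal B$.

A nonzero element of $A$ acts injectively on $\mathcal M$, and hence on $\mathcal B\otimes_{\mathcal D}\mathcal M$. Its image there has rank one, so it acts nontrivially on the free quotient. The homomorphism is thus injective, and the images of $z$ and $w$ are the required operators.

**Theorem 1 is proved.**

## Proof of Theorem 2

Since $\deg Q\le2$, the field $R=\mathbb C(\tau,\sqrt Q)$ is rational, say $R=\mathbb C(x)$. The derivation $d/d\tau$ is a nonzero rational multiple of $\partial_x$. So the ring $R[\nabla]$ of differential operators is $\mathbb C(x)[\partial_x]$.

Embed $R$ in the field $R'$ of meromorphic germs at a point where $S_\Lambda\ne0$. Put $z=\lambda^4$, $\kappa=S_\Lambda^{-1/4}$ and $\mathcal O=R'((\lambda^{-1}))$. The equation $\Lambda\psi=z\psi$ has a formal solution
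$$\psi=e^{\lambda\int\kappa\,d\tau}(\xi_0+\xi_1\lambda^{-1}+\cdots),\qquad \xi_0\ne0 .$$
As in the previous proof, we obtain vectors $\varepsilon_\zeta$, $\zeta^4=1$, with $\nabla\varepsilon_\zeta=-\zeta\lambda\kappa\varepsilon_\zeta$. They are orthogonal to $Z$, and their only nonzero products are $I(\varepsilon_\zeta,\varepsilon_{-\zeta})=4z\xi_0^2+\cdots$.

Let $s\neq 0$ be a spinor annihilated by all the $\nu_j$ and by $\varepsilon_{-1},\varepsilon_{-i}$. The trace argument now gives $\nabla s=\mu s$ with $\mu=\frac{1+i}2\kappa\lambda+O(1)$. Let $\mathcal M$ be the part of (5) with the parity of $s$. Then $\mathcal O\mathcal M$ has the basis $s,\ \varepsilon_1\varepsilon_is$, in which the matrix of $\nabla$ is diagonal with entries $\pm\frac{1+i}2\kappa\lambda+O(1)$.

Define $\deg m$ as the largest degree of the coordinates of $m$ in this basis. Then
$$\deg(Um)=\deg m+\operatorname{ord}U\qquad(0\ne U\in R[\nabla],\ 0\ne m\in\mathcal M). \tag{7}$$
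In particular, $\mathcal M$ is torsion-free over $R[\nabla]$.

The module $\mathcal M$ has rank 2 over $R\otimes A$, so it is an $R[z]$-submodule of $\Sigma$ of rank 4. Our degree differs by a bounded amount from the degree in the original basis of $\Sigma$, and $\deg z=4$. Therefore $\dim_R\mathcal M_{\le j}=j+O(1)$. By (7), a nonzero cyclic $R[\nabla]$-submodule has the same growth, and so has finite codimension over $R$. Thus $\mathcal M$ is finitely generated, torsion-free and of rank one over $R[\nabla]$. It is therefore free on one generator $m$.

Define $L$ and $M$ by $zm=Lm$ and $wm=Mm$. They commute and generate a copy of $A$. By (7), their orders are $4$ and $2\deg F$. The rank is the greatest common divisor of the orders in $\mathbb C[L,M]$, which is 2.

**Theorem 2 is proved.**

## Proof of Theorem 3

We use the following lemma.

**Lemma 2.** *Let $\Lambda$ depend polynomially on parameters, with rational coefficients whose denominators are prime to 19. Suppose that at some integer point, modulo 19, we have $\chi_\Lambda=z^{2g+1}$ and the differential of $\chi$ has rank $2g+1$. Then every monic polynomial of degree $2g+1$ equals $\chi_{\alpha\Lambda}$ for some $\alpha\in\mathbb C^*$ and some complex values of the parameters.*

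*Proof.* By Hensel's lemma, both conditions hold exactly at a point with 19-adic coordinates. The field generated by these coordinates embeds in $\mathbb C$. So the complex values of $\chi$ cover a neighbourhood of $z^{2g+1}$. The identity $\chi_{\alpha\Lambda}(z)=\alpha^{2g+1}\chi_\Lambda(z/\alpha)$ completes the proof. ∎

All numerical computations below are modulo 19. The symbol $\dot\chi$ denotes the derivative of $\chi$ at $\Lambda_0$ in a direction $\delta$.

**1)** Take $g=6$ and consider the family $\Lambda_0+\mathcal L$, where
$$\Lambda_0=e^6+\tfrac1{24}(Y_{1,3}+11Y_{1,1}).$$
We have $\Lambda_0t_j=t_{j-6}+a_jt_{j+1}$, with
$$a_j=\tfrac16(6-j)(7+j)(2j+1)(j^2+j+3).$$
Thus $a_{-1-j}=-a_j$ and $(a_0,\dots,a_5)=(2,5,4,12,18,4)$.

Expand the determinant over families of disjoint cycles in the graph of the matrix. The cycles of $\Lambda_0$ run through the intervals $[l-6,l]$, $0\le l\le6$, and no two of them are disjoint. Their weights $\gamma_l=a_{l-6}\cdots a_{l-1}$ are
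$$(\gamma_0,\dots,\gamma_6)=(-1,10,12,-4,12,10,-1).$$
Their sum is zero, so $\chi_{\Lambda_0}=z^{13}-(\sum\gamma_l)z^6=z^{13}$. Put $\sigma_j=\sum_{l<j}\gamma_l$. Then $\sigma_j=0$ for $j\le0$, and
$$(\sigma_1,\dots,\sigma_6)=(-1,9,2,-2,-9,1).$$

Suppose first that $\delta t_{i+d}=\delta_it_i$ with $0\le d\le4$. Put $\omega_i=\delta_ia_i\cdots a_{i+d-1}$. The only cycle through the edge $i+d\to i$ runs through $[i,i+d]$ and has weight $\omega_i$. It occurs alone or with one disjoint cycle of $\Lambda_0$. Therefore
$$\dot\chi=\sum_{i=-6}^{6-d}\omega_i\big(-z^{12-d}+(\sigma_i+\sigma_{-i-d})z^{5-d}\big).$$

Suppose next that $\delta t_i=\delta_it_{i+d}$ with $1\le d\le4$. Put $\omega_i=\delta_i/(a_i\cdots a_{i+d-1})$. A cycle through the edge $i\to i+d$ uses one or two edges $l\to l-6$.

- With one such edge, it has length $8-d$ and weight $\omega_i\gamma_l$, where $i+d\le l\le i+6$.
- With two, it has length $15-d$ and weight $\omega_i\gamma_l\gamma_{l'}$, where $l>i+6$ and $l'<i+d$.

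No cycle of $\Lambda_0$ is disjoint from it. Using $\sum\gamma_l=0$ and $\gamma_l=\gamma_{6-l}$, we get
$$\dot\chi=\sum_{i=-6}^{6-d}\omega_i\big((\sigma_{i+d}+\sigma_{-i})z^{5+d}-\sigma_{i+d}\sigma_{-i}z^{d-2}\big).$$

For the directions in the table we have $\omega_i=\omega_{-i-d}$, so we list $\omega_i$ only for $-d/2\le i\le6-d$.

| $\delta$ | $\omega_i$ | $\dot\chi$ |
|---|---|---|
| $X_{0,0}$ | 1, 1, 1, 1, 1, 1, 1 | $6z^{12}$ |
| $X_{0,2}$ | 0, 4, 16, 17, 7, 5, 11 | $-6z^{12}+5z^5$ |
| $X_{1,1}$ | 2, 15, 1, 8, 10, 6 | $-8z^{11}+5z^4$ |
| $X_{1,3}$ | 2, 2, 6, 12, 12, 4 | $-6z^4$ |
| $X_{2,0}$ | 15, 10, 1, 10, 7, 15 | $-6z^{10}-6z^3$ |
| $X_{2,2}$ | 0, 2, 16, 18, 11, 18 | $3z^{10}-2z^3$ |
| $X_{3,1}$ | 18, 6, 3, 6, 5 | $8z^2$ |
| $6^{-4}Y_{4,0}$ | 7, 4, 14, 17, 4 | $8z^9$ |
| $X_{4,0}$ | 5, 15, 5, 7, 17 | $2z^8+7z$ |
| $6^{-3}Y_{3,1}$ | 9, 2, 1, 18, 5 | $5z^8-9z$ |
| $6^{-2}Y_{2,0}$ | 2, 11, 2, 3, 18, 14 | $8z^7-2$ |
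| $6^{-2}Y_{2,2}$ | 0, 6, 13, 13, 12, 13 | $-6z^7$ |
| $6^{-1}Y_{1,1}$ | 13, 4, 17, 14, 5, 15 | $-2z^6$ |

The thirteen polynomials split into six pairs and one monomial, and different groups involve different powers of $z$. Each pair is linearly independent. So the differential has rank 13. By Lemma 2, every monic polynomial of degree 13 is $\chi_\Lambda$ for some $\Lambda$ allowed in Theorem 1.

Now let $F$ be monic of degree $2g+1\le13$. Apply this to $F(z)z^{12-2g}$ and use Theorem 1. If the curve is not rational, then $L$ and $M$ have positive order. Otherwise both would lie in $\mathbb C(x)$, and $K\subset\mathbb C(x)$ would contradict Lüroth's theorem. If the curve is rational, then $F=(z-a)G_1(z)^2$, and we can take $L=\partial_x^2+a$ and $M=G_1(L)\partial_x$.

**2)** Take $g=3$ and
$$\Lambda_0=\tfrac18\big(2Y_{4,0}+Y_{1,3}+2X_{2,2}-5Y_{1,1}+8X_{2,0}\big).$$
Consider the family
$$\Lambda=\Lambda_0+p(h^4-X_{3,1})+p^2e^4+\Lambda_1,$$
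where $p$ is a parameter and $\Lambda_1\in\mathcal L$ has order at most 2. Here $S_\Lambda=(\frac12\tau^4-\tau+p)^2$, so Theorem 2 applies to all nonzero multiples of $\Lambda$. The operator $\Lambda_0$ acts by
$$\begin{aligned}
t_{-3}&\mapsto t_{-2}-6t_1, & t_0&\mapsto2t_{-2}-6t_1, & t_3&\mapsto5t_1,\\
t_{-2}&\mapsto4t_{-1}+9t_2, & t_1&\mapsto t_{-1}-4t_2,\\
t_{-1}&\mapsto5t_{-3}+6t_0-6t_3, & t_2&\mapsto2t_0-t_3.
\end{aligned}$$
It raises the index by 1 modulo 3. For $v=t_1+2t_{-2}$ we find
$$\Lambda_0^2t_2=2v,\quad\Lambda_0^2t_{-1}=-v,\quad\Lambda_0v=9t_{-1}-5t_2,\quad\Lambda_0^2v=7t_{-3}+6t_0+8t_3,\quad\Lambda_0^3v=0 .$$
So $\Lambda_0$ is nilpotent.

By Newton's identities, it suffices to show that the functionals $\delta\mapsto\operatorname{tr}(\Lambda_0^j\delta)$, $0\le j\le6$, are independent on the tangent space of the family. In each row of the following table, the traces for the values of $j$ not listed vanish because of the grading modulo 3.

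| $\delta$ | $j$ | $\operatorname{tr}(\Lambda_0^j\delta)$ |
|---|---|---|
| $1$ | 0, 3, 6 | 7, 0, 0 |
| $h^2$ | 0, 3, 6 | 9, 7, −1 |
| $h^4-X_{3,1}$ | 0, 3, 6 | 6, 9, 7 |
| $X_{1,1}$ | 1, 4 | −8, 5 |
| $Y_{2,0}$ | 1, 4 | 8, 9 |
| $Y_{1,1}$ | 2, 5 | −7, 6 |
| $X_{2,0}$ | 2, 5 | 3, 5 |

The three blocks have determinants $7$, $2$ and $4$. Lemma 2 and Theorem 2, applied to $F(z)z^{6-2g}$ for a curve of genus $g\le3$, prove part 2.

**3)** Take $g=4$. Consider all $\Lambda\in\mathcal L$ with $S_\Lambda=P^2Q\ne0$, $\deg P\le3$ and $\deg Q\le2$. They are parametrized by $P$, $Q$ and the part of order at most 2. It suffices to find one point where the differential of $\chi$ has rank 9, since $\chi$ is then dominant.

Take $\Lambda_0=\frac12Y_{1,1}+\frac1{360}X_{2,2}$, with $P=1$ and $Q=\tau^2/90$. The variations $2Q\dot P+\dot Q$ of $S_\Lambda$ give all polynomials of degree at most 5. So every $\delta\in\mathcal L$ with $\deg S_\delta\le5$ is a tangent direction.

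The entries $t_j\mapsto a_jt_{j+1}$ of $\Lambda_0$ satisfy $a_{-1-j}=-a_j$ and $(a_0,\dots,a_3)=(10,27,35,28)$. Its cycles run through the intervals $[m-1,m+1]$ and have weights $\gamma_m=a_{m-1}a_mm^2/90$. These equal $0,3,42,98$ for $|m|=0,1,2,3$.

Let $\Delta_j$ be the principal minor of $z-\Lambda_0$ on the first $j$ basis vectors. By symmetry it equals the minor on the last $j$. We have $\Delta_j=z^j$ for $j\le2$ and $\Delta_j=z\Delta_{j-1}-\gamma_{6-j}\Delta_{j-3}$ for $j\ge3$. Hence
$$\begin{gathered}
\Delta_3=z^3-3,\qquad\Delta_4=z^4-7z,\qquad\Delta_5=z^5+9z^2,\\
\Delta_6=z^6+9z^3,\qquad\Delta_7=z^7+6z^4+2z,\qquad\Delta_8=z^8+2z^5+4z^2 .
\end{gathered}$$

A variation $\omega_i$ of the weights of the cycles through $[i,i+d]$ gives
$$\dot\chi=-\sum_i\omega_i\Delta_{4+i}\Delta_{4-i-d}.$$
For $X_{d,m}$ we have $\omega_i=(2i+d)^ma_i\cdots a_{i+d-1}$. The direction $Y_{1,3}-Y_{1,1}$ varies $\gamma_m$ by $16m^2\gamma_m$. Up to a nonzero factor in each row, we obtain the following values.

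| $\delta$ | $\dot\chi$ |
|---|---|
| $1$ | $9z^8+13z^5+7z^2$ |
| $h^2$ | $11z^8+14z^5+17z^2$ |
| $h^4$ | $12z^8+8z^5$ |
| $X_{1,1}$ | $6z^7+17z^4+13z$ |
| $X_{1,3}-X_{1,1}$ | $15z^7+8z^4+15z$ |
| $X_{4,0}$ | $2z^4+13z$ |
| $X_{2,2}$ | $10z^6+4z^3$ |
| $Y_{1,3}-Y_{1,1}$ | $8z^6+5z^3$ |
| $X_{2,0}$ | $15z^6+6z^3+12$ |

The three blocks have determinants $13$, $8$ and $7$. So the differential has rank 9 modulo 19, and therefore over $\mathbb C$. Part 3 now follows from Theorem 2.

**Theorem 3 is proved.**
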